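\documentclass[amsmath,amssymb]{revtex4}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\begin{document}
\title{Rogue wave patterns and the Clarkson--Mansfield conjecture at all large orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rogue waves of the nonlinear Schr\"odinger equation with one large internal parameter are considered. Their splitting into Peregrine waves at the roots of the Yablonskii--Vorob'ev hierarchy polynomial $Q_N^{[m]}(z)$ was derived by Yang and Yang under the Clarkson--Mansfield conjecture, which states that all nonzero roots are simple. For a fixed $m\ge 2$, the results in the literature cover only the orders $N\le 2m+1$. It is proved here that, for every $m$, the conjecture holds for all but finitely many $N$. The pentagon, heptagon and all higher rogue patterns therefore hold unconditionally at every sufficiently large order. The proof shows, by $2$-adic interpolation, that infinitely many exceptions would force common roots of consecutive polynomials along a whole arithmetic progression of orders, and it excludes such progressions by means of large primes. The threshold order is not effective.
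\end{abstract}

\maketitle

\section{Introduction}
Rogue waves are large, short-lived excitations of a nearly uniform wave train. In the focusing nonlinear Schr\"odinger (NLS) equation they are modeled by rational solutions, namely the Peregrine wave \cite{Peregrine} and its higher-order analogues \cite{AAS,OY}. Such solutions have been realized in water and in optical fibers \cite{Tank,Fiber}.

High-order rogue waves can form regular patterns, which were first classified numerically \cite{KAA}. Yang and Yang \cite{YY} explained them analytically. They showed that when the internal parameter $a_{2m+1}$ of an $N$-th order rogue wave is large, a Peregrine wave appears at each simple nonzero root of the Yablonskii--Vorob'ev hierarchy polynomial $Q_N^{[m]}(z)$, up to a dilation and rotation. This theory has been extended to other integrable equations \cite{YYuniv}, to several large parameters \cite{YYAM}, and to multiple roots of Adler--Moser polynomials \cite{LinLing,YYtri}. A nonzero multiple root produces a triangular cluster instead of a single Peregrine wave \cite{YYtri}.

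The main theorem of \cite{YY} thus depends on a hypothesis: the conjecture of Clarkson and Mansfield \cite{CM} that every nonzero root of $Q_N^{[m]}(z)$ is simple. For $m=1$ this is a theorem of Fukutani, Okamoto and Umemura \cite{FOU}. For $m\ge2$, the best result we have found in the literature is due to Wu and Zhang \cite{WZ}, and it covers $N\le 2m+1$.

In this article, we prove the conjecture for every $m$ and all sufficiently large $N$, which removes the hypothesis from the pattern theorem at those orders. The proof has two parts.

The first part uses cores of partitions and Newton polygons, together with the theorem of Matom\"aki and Radziwi\l\l\ \cite{MR}. Cores and Newton polygons were applied to Wronskian Hermite polynomials in \cite{BDS,GG}, and the case $m=1$ was studied modulo primes in \cite{KO}.

The second part follows the strategy of the Skolem--Mahler--Lech theorem \cite{Lech} and interpolates $2$-adically in the order $N$. Interpolation of this kind was recently applied to shared roots of Legendre polynomials by Kadets and Mangoubi \cite{KM}. Our difficulty is that the unknown root changes with $N$, so the interpolation must be uniform over all roots. We achieve this on a family of hyperelliptic Jacobians. We borrow the description of tau functions by framed line bundles \cite{SW}, used $p$-adically by Anderson \cite{Anderson}, and Drinfeld's lifting argument \cite{Katz}. The final Noetherian step is in the spirit of \cite{TV,Buium}.

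The plan is as follows. Sec.~2 recalls the rogue waves and the polynomials. Sec.~3 states the main theorems, Sec.~4 compares them with earlier results, and Sec.~5 proves them from three lemmas, whose proofs are in the appendices. Sec.~6 treats polynomials of different orders, and Sec.~7 concludes.

\section{Preliminaries}
We consider the NLS equation
\begin{equation}
{\rm i}u_t+\tfrac12u_{xx}+|u|^2u=0
\end{equation}
on the background $e^{{\rm i}t}$.

\subsection{General rogue waves}
Define $S_k(\mathbf x)$ by $\sum_kS_k\lambda^k=\exp\sum_{k\ge1}x_k\lambda^k$, and $\mathbf s=(s_1,s_2,\dots)$ by $\sum_ks_k\lambda^k=\ln[(2/\lambda)\tanh(\lambda/2)]$. In the form given in \cite{YY}, the $N$-th order rogue wave is $u_N=e^{{\rm i}t}\sigma_1/\sigma_0$, where
\begin{equation}
\sigma_n=\det_{1\le i,j\le N}\left(\sum_{l=0}^{\min(2i-1,2j-1)}4^{-l}\,S_{2i-1-l}(\mathbf x^++l\mathbf s)\,S_{2j-1-l}(\mathbf x^-+l\mathbf s)\right).
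\end{equation}
Here $x_1^\pm=x\pm{\rm i}t\pm n$, and for $k\ge1$,
$$x_{2k}^\pm=0,\qquad x^+_{2k+1}=\frac{x+4^k{\rm i}t}{(2k+1)!}+a_{2k+1},\qquad x^-_{2k+1}=(x^+_{2k+1})^*.$$
The complex numbers $a_3,\dots,a_{2N-1}$ are the internal parameters, and $u_0=e^{{\rm i}t}$.

\subsection{The Yablonskii--Vorob'ev polynomial hierarchy}
Throughout, $m\ge1$ is fixed, and
$$r=2m+1,\qquad d_k=\tfrac12k(k+1),\qquad \mu=d_m,\qquad c_N=\prod_{j=1}^N(2j-1)!!.$$
The hierarchy is $Q_N^{[m]}(z)=c_N\det_{1\le i,j\le N}(p^{[m]}_{2i-j})$, where $\sum_kp_k^{[m]}\lambda^k=\exp(z\lambda-4^m\lambda^r/r)$ and entries with negative index vanish. We use the normalization
\begin{equation}
\phi=z\lambda+\frac{\lambda^r}{r},\qquad e^\phi=\sum_kh_k\lambda^k,\qquad \tau_N(z)=\det_{1\le i,j\le N}(h_{2i-j}),
\end{equation}
with $\tau_0=\tau_{-1}=1$. If $\kappa^r=-4^m$, then $Q_N^{[m]}(z)=c_N\kappa^{d_N}\tau_N(z/\kappa)$, so it suffices to study $\tau_N$. We need three classical facts.

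First, the Adler--Moser relation \cite{AM} reads $\tau_{N+1}'\tau_{N-1}-\tau_{N+1}\tau_{N-1}'=\tau_N^2$ for $N\ge0$. Hence the orders of vanishing $o_N$ of the $\tau_N$ at any one point satisfy
\begin{equation}\label{orders}
o_{N+1}+o_{N-1}\le 2o_N+1.
\end{equation}

Second, let $s_\gamma(t_1,t_2,\dots)$ be the Schur function of a partition $\gamma$, with $kt_k$ as the $k$-th power sum. Let $w_k(\gamma)$ be the number of hook lengths of $\gamma$ divisible by $k$. By the Murnaghan--Nakayama rule, $\partial/\partial t_k$ acts by signed removal of rim hooks of length $k$. Removing a rim hook of length $ck$ preserves the $k$-core and lowers $w_k$ by $c$. The degree of $s_\gamma$ in $t_k$ is $w_k(\gamma)$, and the leading coefficient is
\begin{equation}\label{lead}
\pm\, s_{k\text{-core of }\gamma}\prod_{k\mid h}\frac kh ,
\end{equation}
where $h$ runs over the hook lengths of $\gamma$ \cite[Sec.~2.7]{JK}.

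Third, $\tau_N$ is the Schur function of the staircase $\delta_N=(N,N-1,\dots,1)$ at $t_1=z$, $t_r=1/r$, with all other $t_k$ zero. The hook lengths of $\delta_N$ are odd and less than $2N$, and their product is $c_N$. For odd $k$, the $k$-core of $\delta_N$ is $\delta_{\langle N\rangle_k}$, where $\langle N\rangle_k$ is the integer in $[0,(k-1)/2]$ congruent to $N$ or $-1-N$ modulo $k$. To see this, place beads at $1,3,\dots,2N-1$ on an abacus with $k$ runners. Increasing $N$ by $k$ adds one bead to each runner, and for $N<k$ the beads $k,k+2,\dots$ slide to $0,2,\dots$.

Put $N_0=\langle N\rangle_r$. By (\ref{lead}), the highest and lowest terms of $\tau_N$ are
\begin{equation}\label{extreme}
\frac{z^{d_N}}{c_N}\qquad\text{and}\qquad \pm\frac{z^{d_{N_0}}}{c_{N_0}\prod_{r\mid h}h}.
\end{equation}
So there are $N_p=d_N-d_{N_0}$ nonzero roots counted with multiplicity, as found in \cite{YY}.

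\section{Simple roots and rogue wave patterns at all large orders}
Our main results are the following two theorems.

\begin{quote}
\textbf{Theorem 1.} For every $m\ge1$ there is an integer $N_*(m)>m$ such that, for every $N\ge N_*(m)$, all nonzero roots of $Q_N^{[m]}(z)$ are simple.
\end{quote}

\begin{quote}
\textbf{Theorem 2.} Fix $m\ge1$ and $N\ge N_*(m)$. Let $|a_{2m+1}|\to\infty$, with the other internal parameters bounded. As $z_0$ runs over the nonzero roots of $Q_N^{[m]}(z)$, the formula
\begin{equation}\label{position}
x_0+{\rm i}t_0=z_0\left(-\frac{2m+1}{4^m}\,a_{2m+1}\right)^{1/(2m+1)}
\end{equation}
gives exactly $N_p$ distinct points. At bounded distance from each of them,
\begin{equation}\label{peregrine}
u_N=e^{{\rm i}t}\left(1-\frac{4[1+2{\rm i}(t-t_0)]}{1+4(x-x_0)^2+4(t-t_0)^2}\right)+O\left(|a_{2m+1}|^{-1/(2m+1)}\right).
\end{equation}
\end{quote}

\textbf{Remark 1.} Formulae (\ref{position}) and (\ref{peregrine}) are those of \cite{YY}. What is new is that they hold at every nonzero root with no hypothesis. The rest of the description in \cite{YY} does not use the conjecture: $u_N$ approaches the rogue wave $u_{N_0}$ near the origin, and the background away from the roots.

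\textbf{Remark 2.} Theorem 1 is not the full conjecture. It leaves the finitely many orders $2m+1<N<N_*(m)$ undecided, and its proof gives no value for $N_*(m)$.

\section{Comparison with earlier results}
The ranges in which simplicity of the nonzero roots is established are as follows.
\begin{center}
\begin{tabular}{|l|l|l|}\hline
Source & Members & Orders\\ \hline
Fukutani, Okamoto and Umemura \cite{FOU} & $m=1$ & all $N$\\ \hline
Wu and Zhang \cite[Theorem 1.1]{WZ} & all $m$ & $N\le2m+1$\\ \hline
Theorem 1 & all $m$ & all but finitely many $N$\\ \hline
\end{tabular}
\end{center}
In the range $N\le 2m+1$, each entry $h_k$ of the determinant has at most two terms, and Wu and Zhang reduce the problem to the spectrum of a sign-regular Cauchy matrix. That reduction is not available at higher orders.

Nearby statements are false. Adler--Moser polynomials with other parameter values do have nonzero multiple roots \cite{LinLing,YYtri}. So do Wronskians of the same polynomials $h_k$ with other index sets: for $r=5$, the set $\{2,3,6,10\}$ gives triple roots \cite{WZ}. Our proof accordingly uses both the staircase shape and the two-term form of $\phi$.

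\section{Proofs of the results in Sec. 3}
For $j\ge1$, let $\mathcal B_j$ be the set of $N$ for which $\tau_N$ and $\tau_{N+j}$ have a common nonzero root. All arithmetic progressions below are infinite.

\begin{quote}
\textbf{Proposition 1.} Every arithmetic progression of positive integers contains infinitely many $N$ for which $z^{-d_{N_0}}\tau_N(z)$ is irreducible over $\mathbb Q$.

\textbf{Proposition 2.} If $\mathcal B_j$ is infinite, then it contains an arithmetic progression.
\end{quote}

\textbf{Proof of Theorem 1.} Suppose $\mathcal B_j$ is infinite. It then contains a progression, and we apply Proposition 1 to this progression shifted by $j$. We obtain $N\in\mathcal B_j$ with $N>\mu$ such that every nonzero root of $\tau_{N+j}$ has degree at least $d_{N+j}-\mu>d_N$ over $\mathbb Q$. Such a number cannot be a root of $\tau_N$. Hence
\begin{equation}\label{finite}
\mathcal B_j\ \text{is finite for every } j\ge1.
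\end{equation}
By (\ref{orders}) with $N+1$ in place of $N$, $o_N\ge2$ implies $o_{N+1}\ge1$. So every order with a nonzero multiple root lies in the finite set $\mathcal B_1$. \hfill$\square$

\textbf{Proof of Theorem 2.} The proof of \cite[Theorem 3]{YY} shows that, at bounded distance from a point (\ref{position}) belonging to a simple nonzero root $z_0$,
$$\sigma_n=C\,|a_{2m+1}|^{(2d_N-2)/r}\left[(x-x_0)^2+(t-t_0)^2-2{\rm i}n(t-t_0)-n^2+\tfrac14+O(|a_{2m+1}|^{-1/r})\right].$$
Here $C$ is a positive multiple of $|[Q_N^{[m]}]'(z_0)|^2$ and is independent of $n$. By Theorem 1 this applies to all $N_p$ nonzero roots, and $\sigma_1/\sigma_0$ gives (\ref{peregrine}). \hfill$\square$

\subsection{Proof of Proposition 1}
The following lemma is proved in Appendix A.

\begin{quote}
\textbf{Lemma 1.} Let $p$ be a prime with $p>r\mu$ and $p^2>2N$, and put $N'=\langle N\rangle_p$. If $F\in\mathbb Q[z]$ divides $\tau_N$ and $F(0)\ne0$, then $\deg F\equiv e\pmod p$ for an integer $e$ with $-\mu\le e\le d_{N'}$.
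\end{quote}

We also use \cite[Theorem 1]{MR}. It provides absolute constants $C,C'$ such that, for any multiplicative $\chi:\mathbb N\to[-1,1]$, any $2\le K\le X$ and any $\delta>0$,
$$\left|\frac1K\sum_{y\le n\le y+K}\chi(n)-\frac1X\sum_{X\le n\le2X}\chi(n)\right|\le\delta+C'\frac{\ln\ln K}{\ln K}$$
for all but $CX\delta^{-2}[(\ln K)^{1/3}K^{-\delta/25}+(\ln X)^{-1/50}]$ integers $y\in[X,2X]$.

Let $q$ be the modulus of the progression. For $\theta=0.51$ and $\theta=0.75$, take $\chi$ to be the indicator of the integers with no prime factor above $X^\theta$. By Mertens' theorem, its mean on $[X,2X]$ is $1-\ln(1/\theta)+o(1)$. Note that $\ln(1/0.51)>0.673$ and $\ln(1/0.75)>0.28$.

Take $\delta=10^{-3}$ and fix a large $K$, depending on $q$. For large $X$, all but $X/(4q)$ integers $N\in[X,2X]$ then have the following two properties, which concern the numbers $N+i$ with $\mu<i\le\mu+K$.
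\begin{enumerate}
\item[(a)] More than $0.67K$ of them, and hence three consecutive ones, have a prime factor above $X^{0.51}$.
\item[(b)] At least three of them have a prime factor above $X^{0.75}$.
\end{enumerate}
An integer in $[X,2X]$ has at most one prime factor above $X^{0.51}$. So the number of terms of the progression in $[X,2X]$ having such a factor is at least
$$\sum_{X^{0.51}<p\le X}\left(\frac X{pq}-1\right)>\frac X{2q}.$$
For every large $X$ we can therefore choose such a term $N$ that also satisfies (a) and (b).

Suppose $z^{-d_{N_0}}\tau_N$ is reducible. It then has a factor $F$ with $1\le\deg F\le N^2/3$. Let $I$ consist of $0$ and the two triples of shifts in (a) and (b). For $i\in I$, let $p_i$ be the largest prime factor of $N+i$. These primes are distinct, and $\langle N\rangle_{p_i}=\max(i-1,0)$. Lemma 1 gives
\begin{equation}\label{residues}
\deg F\equiv e_i\pmod{p_i},\qquad -\mu\le e_i\le \tfrac12i(i-1).
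\end{equation}

Let $G$ be the polynomial of degree at most two with $G(-i)=e_i$ for the three shifts in (b). It belongs to a finite set of rational polynomials that does not depend on $X$. Let $c$ be a common denominator for this set. The integer $c(\deg F-G(N))$ is $O(X^2)$ and is divisible by three distinct primes above $X^{0.75}$. Hence $\deg F=G(N)$ for large $X$. For each $i\in I$, the bounded integer $c(G(-i)-e_i)$ is now divisible by $p_i$, so $G(-i)=e_i$.

By (a), $G$ takes integer values at three consecutive integers, so its quadratic coefficient lies in $\frac12\mathbb Z$. Since $1\le G(N)\le N^2/3$, this coefficient is zero for large $X$. Thus $G$ is linear with integer slope. The slope is at least $1$, because $G(0)=e_0\le0<G(N)$. For nonzero $i\in I$ we get $e_i=G(-i)\le-i<-\mu$, which contradicts (\ref{residues}). \hfill$\square$

\subsection{Proof of Proposition 2}
The polynomials $\tau_N$ have rational coefficients, so we may take their roots in $\mathbb C_2$, the completed algebraic closure of $\mathbb Q_2$, with $|2|=1/2$. Let $\mathbb F=\overline{\mathbb F}_2$. We write $W(\cdot)$ for Witt vectors, $\bar z$ for a residue, and $[\bar z]$ for its Teichm\"uller lift. Let $\mathfrak o$ be the integral closure of $W(\mathbb F)$ in $\mathbb C_2$. Choose $\pi$ with $\pi^{2r\mu}=2$, and put $\varpi=\pi^{2r}$. The next lemma is proved in Appendix B.

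\begin{quote}
\textbf{Lemma 2.} Every nonzero root of every $\tau_N$ has the form $[\bar z]+\varpi\xi_0$ with $\bar z\in\mathbb F\setminus\{0\}$ and $\xi_0\in\mathfrak o$.
\end{quote}

Consider the curve
\begin{equation}\label{curve}
\mathcal C:\quad Y(1-Y)=\zeta g^2,\qquad g=z+\zeta^m/r.
\end{equation}
Its chart at infinity has coordinates $\hat\zeta=1/\zeta$ and $s=Y/\zeta^{m+1}$, and equation
\begin{equation}\label{infinity}
\hat\zeta^{m+1}s-s^2=\hat\zeta\,(1/r+z\hat\zeta^m)^2.
\end{equation}
Both charts are smooth modulo $2$. So over any $2$-adically complete ring containing $z$, $\mathcal C$ is a smooth projective curve. It has one point $\infty$ at infinity, with local parameter $s$. The functions $\zeta$ and $Y$ have poles of orders $2$ and $r$ there, and the genus is $m$.

Let $P$ and $P'$ be the points $(\zeta,Y)=(0,0)$ and $(0,1)$, and let $\Gamma$ be the line bundle $\mathcal O(P'-P)$. Let $J$ be the total space of the family of Jacobians of $\mathcal C$ over the $\bar z$-line over $\mathbb F$. Its points are pairs consisting of $\bar z$ and a line bundle of degree zero on $\mathcal C_{\bar z}$.

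Let $V\subset J$ be a locally closed subvariety that is smooth, irreducible and affine. Let $\bar{\mathcal A}$ be the perfection of its coordinate ring, obtained by adjoining all $2^k$-th roots, and put
$$\mathcal A=W(\bar{\mathcal A})\otimes_{\mathbb Z_2}\mathbb Z_2[\pi].$$
This ring is $\pi$-adically complete and torsion free, and $\mathcal A/\pi=\bar{\mathcal A}$. Each point $\mathbf v\in V(\mathbb F)$ gives an evaluation map $\mathcal A\to W(\mathbb F)[\pi]$. Angle brackets will denote power series whose coefficients tend to zero. The key lemma, proved in Appendix C, is the following.

\begin{quote}
\textbf{Lemma 3.} Let $\nu\in\mathbb Z_2$, and let $\varepsilon\ge0$ be an integer. After replacing $V$ by a dense affine open subset, there is for each large integer $c$ a series $\Theta_\varepsilon\in\mathcal A\langle\xi,\omega\rangle$ with this property. Suppose that $n=\nu+2^c\omega_0$ is a nonnegative integer, with $\omega_0\in\mathbb Z_2$, and that $\mathbf v=(\bar z,\Gamma_{\bar z}^{\,n})$ lies in $V(\mathbb F)$. Then, for all $\xi_0\in\mathfrak o$,
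$$\tau_{2n+\varepsilon}([\bar z]+\varpi\xi_0)=0\quad\Longleftrightarrow\quad\Theta_\varepsilon(\mathbf v;\xi_0,\omega_0)=0.$$
\end{quote}

\emph{Choice of $V$.} Suppose $\mathcal B_j$ is infinite. Since $\mathbb Z_2$ is compact, $\mathcal B_j$ contains a sequence $N=2n+\varepsilon$, with $\varepsilon\in\{0,1\}$ fixed, such that $n\to\nu$ in $\mathbb Z_2$ and $n\ne\nu$. For each term choose a common nonzero root. Let $\bar z_n\ne0$ be its residue, and put $\mathbf v_n=(\bar z_n,\Gamma_{\bar z_n}^{\,n})$.

Among the closed subsets of $J$ that contain $\mathbf v_n$ for infinitely many $n$, take a minimal one. It is irreducible. Let $V$ be a dense smooth affine open subset of it, and discard the terms outside $V$. Infinitely many terms remain, and
\begin{equation}\label{generic}
\text{each proper closed subset of $V$ contains $\mathbf v_n$ for only finitely many $n$.}
\end{equation}
Thus shrinking $V$ or increasing $c$ loses only finitely many further terms. Take $\Theta_\varepsilon$ and $\Theta_{\varepsilon+j}$ from Lemma 3, with the same $V$ and $c$.

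\emph{Elimination of the root.} The series $\Theta_\varepsilon$ is nonzero, since $\tau_N\ne0$. Write $\Theta_\varepsilon=\omega^a\Theta$ with $\Theta(\xi,0)\ne0$, and let $\pi^b$ be the exact power of $\pi$ dividing $\Theta(\xi,0)$. Replace $\omega$ by $2^{b+1}\omega$, which amounts to increasing $c$. Then $\pi^{-b}\Theta$ lies in $\mathcal A\langle\xi,\omega\rangle$, and modulo $\pi$ it is a nonzero polynomial in $\bar{\mathcal A}[\xi]$. Shrink $V$ so that its leading coefficient is invertible.

By Weierstrass division, $\mathcal A\langle\xi,\omega\rangle/(\pi^{-b}\Theta)$ is a free $\mathcal A\langle\omega\rangle$-module of finite rank. Let $R\in\mathcal A\langle\omega\rangle$ be the determinant of multiplication by $\Theta_{\varepsilon+j}$ on this module. For $\omega_0\ne0$, we have $R(\mathbf v;\omega_0)=0$ exactly when $\Theta_\varepsilon(\mathbf v;\cdot,\omega_0)$ and $\Theta_{\varepsilon+j}(\mathbf v;\cdot,\omega_0)$ have a common zero in $\mathfrak o$. Lemmas 2 and 3 therefore give
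$$R(\mathbf v_n;\omega_n)=0,\qquad\text{where}\quad 0\ne\omega_n=2^{-c}(n-\nu)\to0.$$

\emph{The resultant vanishes identically.} Otherwise we can write $R=\omega^{a'}(\pi^{b'}R_0+\omega R_1)$, with $R_0\in\mathcal A\setminus\pi\mathcal A$ and $R_1\in\mathcal A\langle\omega\rangle$. The residue of $R_0$ is a $2^k$-th root of a nonzero regular function on $V$. By (\ref{generic}), $|R_0(\mathbf v_n)|=1$ for all but finitely many $n$. Also $0<|\omega_n|<|\pi|^{b'}$ for all but finitely many $n$. For such $n$ we get $R(\mathbf v_n;\omega_n)\ne0$, a contradiction. Hence $R=0$.

\emph{The progression.} Fix one term $n$. The bundle $\Gamma_{\bar z_n}$ is defined over a finite field, so it has finite order $q$. Every nonnegative integer $n'\equiv n\pmod{2^cq}$ satisfies $(\bar z_n,\Gamma_{\bar z_n}^{\,n'})=\mathbf v_n$. If $n'\ne\nu$, then $R=0$ and Lemma 3 show that $\tau_{2n'+\varepsilon}$ and $\tau_{2n'+\varepsilon+j}$ have a common root with residue $\bar z_n\ne0$. So $\mathcal B_j$ contains an arithmetic progression. \hfill$\square$

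\section{Rogue wave patterns of different orders}
Theorem 1 used (\ref{finite}) only for $j=1$. For general $j$, that statement reads as follows.

\begin{quote}
\textbf{Theorem 3.} Fix $m\ge1$ and $j\ge1$. For all but finitely many $N$, the polynomials $Q_N^{[m]}(z)$ and $Q_{N+j}^{[m]}(z)$ have no common nonzero root.
\end{quote}

Thus, for large $N$ and a common value of $a_{2m+1}$, the patterns of orders $N$ and $N+j$ share none of the positions (\ref{position}).

Theorems 1 and 3 also determine the poles of the rational solution $\frac{d}{dz}\ln(Q_{N-1}^{[m]}/Q_N^{[m]})$ of the second Painlev\'e hierarchy \cite{CM}. For large $N$, its residue is $+1$ at every nonzero root of $Q_{N-1}^{[m]}$ and $-1$ at every nonzero root of $Q_N^{[m]}$.

\section{Conclusions and discussions}
We have proved that each member of the Yablonskii--Vorob'ev hierarchy has only simple nonzero roots, apart from at most finitely many orders. Consequently the NLS rogue patterns predicted in \cite{YY} hold unconditionally at all sufficiently large orders. The patterns derived in \cite{YYuniv} for other integrable equations assume the same conjecture, and Theorem 1 removes that assumption in the same range.

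The orders $2m+1<N<N_*(m)$ remain open. The threshold is ineffective because Proposition 2 passes to a $2$-adic limit point and to a minimal closed subset. An effective version of that step would reduce the conjecture, for each $m$, to a finite computation.

\section*{Appendix A}
Here we prove Lemma 1. Let $v$ be the $p$-adic valuation with $v(p)=1$, and put $w=w_p(\delta_N)$ and $w'=w_{rp}(\delta_N)$. Let $a$ and $b$ be the orders of $\tau_N$ and $\tau_{N'}$ at $z=0$. Then $a,b\le\mu$ and $d_N=d_{N'}+pw$.

Let $S(z,y,\eta)$ be the value of $s_{\delta_N}$ at
$$t_1=z,\qquad t_r=\frac1r,\qquad t_p=\frac{z^p}p-y,\qquad t_{rp}=\frac1r\left(\frac1p-\eta\right),$$
with all other $t_k$ zero. Then $\tau_N(z)=S(z,z^p/p,1/p)$. The generating function for the entries of the determinant $S$ is
$$\mathcal E(z\lambda)\,\mathcal E(\lambda^r)^{1/r}\exp(-y\lambda^p-\eta\lambda^{rp}/r),\qquad \mathcal E(X)=\exp(X+X^p/p).$$
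Below degree $p^2$, $\mathcal E$ agrees with the Artin--Hasse exponential, which is $p$-integral. So all three factors are $p$-integral modulo $\lambda^{p^2}$. Since $2N<p^2$, we get $S\in\mathbb Z_p[z,y,\eta]$.

By the rim hook rule, a monomial $z^iy^\ell\eta^c$ occurs in $S$ only if $c\le w'$ and $\ell+rc\le w$. If $\ell+rc=w$, only the $p$-core remains after the removals. The coefficient of $y^\ell\eta^c$ is then $C_c\,\tau_{N'}(z)$ for a constant $C_c$. All hook lengths are less than $p^2$. So (\ref{lead}) with $k=p$ shows that $C_0$ is a unit, and (\ref{lead}) with $k=rp$ followed by $k=p$ shows that $C_{w'}$ is a unit. The lowest coefficient of $\tau_{N'}$ is a unit by (\ref{extreme}).

Put $\rho_0=(r-1)/(rp)$. Let $v(z)=\rho\in(0,\rho_0]$, and put $\vartheta=1-p\rho\ge1/r$. At $y=z^p/p$ and $\eta=1/p$,
\begin{equation}\label{monomial}
v(z^iy^\ell\eta^c)=i\rho-\vartheta(\ell+rc)+c(r\vartheta-1).
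\end{equation}
If $\ell+rc<w$, this exceeds $b\rho-\vartheta w$, because $\vartheta\ge1/r>\mu/p>b\rho$. If $\ell+rc=w$, then $i\ge b$, and (\ref{monomial}) is at least $b\rho-\vartheta w$. Equality holds exactly when $i=b$ and either $c=0$ or $\rho=\rho_0$.

For $0<\rho<\rho_0$, the term of degree $b+pw$ is therefore the only dominant term of $\tau_N$. So no root has valuation in $(0,\rho_0)$, and exactly $d_{N'}-b$ roots have valuation at most $0$.

For $\rho=\rho_0$, the dominant monomials have distinct degrees in $z$, the smallest being $k_1=b+p\ell_1$ with $\ell_1=w-rw'$. Thus the Newton polygon $\mathcal N(k)$ of $\tau_N$ passes through $(k_1,-\ell_1-w')$. By (\ref{extreme}) it starts at $(a,-w')$. Its part over $[a,k_1]$ corresponds to the nonzero roots of valuation greater than $\rho_0$.

Since $c\le w'$, the coefficient of $z^k$ in $\tau_N$ has valuation at least $-k/p-w'$. Hence
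$$\Delta(k)=k+p\,(\mathcal N(k)+w')$$
is convex and nonnegative on $[a,k_1]$, with $\Delta(a)=a$ and $\Delta(k_1)=b$. Its increments $\Delta(k+1)-\Delta(k)$ are the numbers $1-pv(z_0)$, one for each of those roots $z_0$. The negative increments sum to at least $-a$, and the positive ones to at most $b$. So the sum of $1-pv(z_0)$ over any subset of those roots lies in $[-a,b]$.

Finally, let $n_1,n_2,n_3$ be the numbers of roots of $F$ with valuation at most $0$, equal to $\rho_0$, and greater than $\rho_0$. Each class is the root set of a factor of $F$ over $\mathbb Q_p$, so its valuations have an integer sum. We have $0\le n_1\le d_{N'}-b$. From $n_2\rho_0\in\mathbb Z$ we get $p\mid n_2$. The number $n_3$ is congruent modulo $p$ to the sum of $1-pv(z_0)$ over the third class, which is an integer in $[-a,b]$. Adding these three statements proves Lemma 1.

\section*{Appendix B}
Here we relate $\tau_N$ to the curve $\mathcal C$ and prove Lemma 2.

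\emph{A Pad\'e problem.} Write $\tanh\phi=\phi\,T(\phi^2)$. The coefficients of $T$ are $4^k(4^k-1)B_{2k}/(2k)!$, $k\ge1$. The Bernoulli number $B_{2k}$ has $2$-adic valuation $-1$, and $(2k)!$ has valuation at most $2k-1$. So these coefficients lie in $\mathbb Z_2$. With $\zeta=\lambda^2$ we have $\phi=\lambda g$, and
$$f:=\lambda^{-1}\tanh\phi=g\,T(\zeta g^2)\in\mathbb Z_2[z][[\zeta]].$$

Let $A(\zeta)+\lambda B(\zeta)$ be a polynomial of degree less than $N$ in $\lambda$. The matrix $(h_{2i-j})$ maps its coefficients to those of $\lambda,\lambda^3,\dots,\lambda^{2N-1}$ in $(A+\lambda B)e^\phi$. The odd part of this product is $\lambda\cosh\phi\cdot(Af+B)$, and multiplication by $\cosh\phi$ is unitriangular. Therefore $\tau_N$ is the determinant of the map
\begin{equation}\label{pade}
A+\lambda B\ \longmapsto\ Af+B\pmod{\zeta^N}.
\end{equation}
In particular $\tau_N\in\mathbb Z_2[z]$. Its extreme coefficients (\ref{extreme}) are units, so all its nonzero roots are $2$-adic units.

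\emph{Comparison with the curve.} Define the power series $\beta(Y)=(1-Y)\,T(Y-Y^2)$. Expanding $Y$ in powers of $\zeta$ at $P$, we have
\begin{equation}\label{fbeta}
(1-Y)f=g\,\beta(Y).
\end{equation}
We claim that
\begin{equation}\label{overconv}
\beta\ \text{converges on } |Y|\le\sqrt2,\ \text{and } |\beta-1|\le\tfrac12\ \text{there}.
\end{equation}
The series $\tilde T=T(4Y-4Y^2)$ has both properties. The duplication formula for $\tanh$ gives $\beta=\tilde T\,(1-Y+Y\beta^2)$. So $\psi=\beta-1$ satisfies
$$\psi=\tilde T-1+\tilde T\,Y(2\psi+\psi^2).$$
The right side maps the analytic functions with $|\psi|\le1/2$ on that disc to themselves, with Lipschitz constant $\sqrt2/2$. Its fixed point equals $\beta-1$, because the equation has only one formal power series solution. This proves (\ref{overconv}). In particular $\beta\equiv1\pmod2$.

\emph{Multiplicities modulo $2$.} Let $D$ be the divisor $\{g=0,\ Y=1\}$ on $\mathcal C$. It has degree $m$ and avoids $P$ and $\infty$. Fix $\bar z\in\mathbb F$, and suppose that $\tau_N(\bar z)=0$ for all $N$ with $N_1\le N\le N_2$. Choose nonzero elements $(A_N,B_N)$ of the kernels of (\ref{pade}) over $\mathbb F$.

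The polynomial $A_NB_{N+1}-A_{N+1}B_N$ is divisible by $\zeta^N$ and has degree less than $N$, so it vanishes. Hence all the pairs are polynomial multiples of one coprime pair $(A,B)$. Let $d\le N_1-1$ be the degree of $A+\lambda B$ in $\lambda$, and let $o$ be the order of $Af+B$ at $\zeta=0$.

By (\ref{fbeta}), $o$ is the order at $P$ of the function $Ag+B(1-Y)$. This function vanishes on $D$, and its only pole has order $2m+d$. Thus $o\le m+d$. If the multiplier for $N=N_2$ has degree $k$ in $\zeta$, then $2k+d\le N_2-1$ and $k+o\ge N_2$. It follows that
$$N_2\le2o-d-1\le N_1+2m-2.$$

Since $\tau_0=1$, every $N$ therefore lies within distance $m$ of an index $N_3\ge0$ with $\tau_{N_3}(\bar z)\ne0$. The inequality (\ref{orders}) also holds modulo $2$. Starting from $o_{N_3}=0$, it gives $o_{N_3\pm k}\le d_k$. So $\bar z$ has multiplicity at most $\mu$ as a root of $\tau_N$ modulo $2$.

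The polynomial $\tau_N([\bar z]+X)\in W(\mathbb F)[X]$ thus has at most $\mu$ roots with $|X|<1$. Its coefficients have integer valuations, so its Newton polygon shows that these roots satisfy $|X|\le2^{-1/\mu}=|\varpi|$. This proves Lemma 2.

\section*{Appendix C}
Here we prove Lemma 3 in four steps.

\emph{Step 1: a geometric criterion for $\tau_N(z)=0$.} Fix $z\in\mathfrak o$. Put $\hat s=s/\pi$ and $\mathcal H=\mathbb C_2\langle\hat s,\hat s^{-1}\rangle$, the Banach algebra of analytic functions on the circle $|s|=|\pi|$. A bar over a subspace denotes its closure in $\mathcal H$.

By (\ref{infinity}), the expansions of $\zeta$, $g$ and $Y$ in $s$ have coefficients in $\mathbb Z_2[z]$ and leading coefficients in $\mathbb Z_2^\times$. Their pole orders are $2$, $2m$ and $r$. So the coordinate ring $\mathcal O=\mathbb C_2[\zeta,Y]$ of $\mathcal C\setminus\infty$ embeds in $\mathcal H$, with orthogonal basis $\zeta^i,\ \zeta^iY$ $(i\ge0)$. The norm of $Y$ is $|\pi|^{-r}\le\sqrt2$. By (\ref{overconv}), $\beta(Y)$ lies in $\overline{\mathcal O}$ and is congruent to $1$ modulo $2$.

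For $i\in\mathbb Z$ define
$$b_{2i}=\pi^{2m+2i}\zeta^ig\,\beta(Y),\qquad b_{2i+1}=\pi^{2m+2i+1}\zeta^i(1-Y).$$
Then $b_k\equiv\hat s^{-2m-k}\pmod\pi$, so the $b_k$ form an orthonormal basis of $\mathcal H$. Let $\Lambda_N$ be the closed span of the $b_k$ with $k<N$. Note that $\zeta\Lambda_N=\Lambda_{N+2}$.

Let $\mathfrak p\subset\mathcal O$ be the ideal of $P$. The ideal of $D$ is $\mathfrak a=\mathbb C_2[\zeta]g+\mathbb C_2[\zeta](1-Y)$, and it is coprime to $\mathfrak p$. With $\beta$ replaced by $1$, the $b_k$ with $k\ge0$ form an orthonormal basis of $\overline{\mathfrak a}$. The actual $b_k$ with $k\ge0$ lie in $\overline{\mathfrak a}$ and differ from these by at most $1/2$ in norm, so they form one as well.

Hence $\overline{\mathfrak a}\cap\Lambda_N$ consists of the functions $Ag\beta(Y)+B(1-Y)$ with $\deg_\lambda(A+\lambda B)<N$. Taylor expansion at $P$ modulo $\zeta^N$ extends continuously to $\overline{\mathcal O}$. By (\ref{fbeta}) it sends such a function to $(1-Y)(Af+B)$. On $\mathfrak a$ this map is surjective with kernel $\mathfrak a\mathfrak p^N$, so its kernel on $\overline{\mathfrak a}$ is $\overline{\mathfrak a\mathfrak p^N}$. By (\ref{pade}), $\tau_N(z)=0$ if and only if $\overline{\mathfrak a\mathfrak p^N}\cap\Lambda_N\ne0$.

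A \emph{framed bundle} is a line bundle on $\mathcal C$ with a trivialization on the formal neighborhood of $\infty$. If $L$ is a framed bundle over the integers of a finite extension of $W(\mathbb F)[1/2]$, let $M(L)\subset\mathcal H$ be the space of expansions of its sections over $\mathcal C\setminus\infty$, with scalars extended to $\mathbb C_2$.

Frame $\Gamma$ and $L_\varepsilon=\mathcal O(-D-\varepsilon P)$ by the constant function $1$. The divisor of $\zeta$ is $P+P'-2\infty$, so $M(\Gamma^nL_\varepsilon)=\zeta^{-n}\mathfrak a\mathfrak p^{2n+\varepsilon}$. We obtain
\begin{equation}\label{criterion}
\tau_{2n+\varepsilon}(z)=0\quad\Longleftrightarrow\quad\overline{M(\Gamma^nL_\varepsilon)}\cap\Lambda_\varepsilon\ne0.
\end{equation}

\emph{Step 2: canonical lifts of line bundles.} We now work over $\mathcal R=\mathcal A\langle\xi\rangle$ with $z=[\bar z]+\varpi\xi$, where $\bar z\in\bar{\mathcal A}$ is the coordinate function. The ring $\mathcal R/\varpi$ is an $\bar{\mathcal A}$-algebra in which $z=\bar z$. A framed bundle over $\mathcal R$ will mean a compatible system of framed bundles over the rings $\mathcal R/\varpi^l$.

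Let $\mathcal G_l$ be the group of line bundles of degree zero on $\mathcal C$ over $\mathcal R/\varpi^l$, trivialized modulo $s^l$ at $\infty$. These objects have no nontrivial automorphisms. We have $\mathcal G_1=J(\mathcal R/\varpi)$, and $\varprojlim\mathcal G_l$ is the group of framed bundles of degree zero over $\mathcal R$.

The map $\mathcal G_l\to\mathcal G_1$ is surjective, since line bundles on a curve lift along nilpotent thickenings of an affine base. Its kernel is killed by a power of $2$. Indeed, it is built from the groups $H^1(\mathcal C,\mathcal O_{\mathcal C})\otimes(\varpi^i\mathcal R/\varpi^{i+1}\mathcal R)$ and from changes of trivialization in $1+(\varpi,s)$, where $(\varpi,s)$ is a nilpotent ideal containing $2$.

Modulo $2$, $\mathcal C$ is an Artin--Schreier cover of the line with one branch point. By the Deuring--Shafarevich formula it has $2$-rank zero. So squaring on $J$ is a finite morphism that is bijective on geometric points. Since $\bar{\mathcal A}$ is a normal domain with perfect fraction field, every $E\in J(\bar{\mathcal A})$ has a unique square root in $J(\bar{\mathcal A})$.

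Lift $E^{1/2^k}$ arbitrarily to $\mathcal G_l$, and raise the lift to the power $2^k$. For large $k$, the result depends neither on the lift nor on $k$. These elements are compatible as $l$ varies. They define a framed bundle $[E]$ over $\mathcal R$ lifting $E$, and $E\mapsto[E]$ is a homomorphism.

A pair $(\mathbf v,\xi_0)\in V(\mathbb F)\times\mathfrak o$ gives a specialization of $\mathcal R$ to a complete discrete valuation ring finite over $W(\mathbb F)[\pi]$. Over that ring, compatible systems are algebraic line bundles by Grothendieck's existence theorem. The construction above works there with $\mathbb F$ in place of $\bar{\mathcal A}$, and it commutes with specialization.

From now on, let $E\in J(\bar{\mathcal A})$ be the point given by the inclusion $V\subset J$. Let $\bar\Gamma\in J(\bar{\mathcal A})$ be the reduction of $\Gamma$, and put $U=\Gamma\,[\bar\Gamma]^{-1}$. At a point $\mathbf v=(\bar z,\Gamma_{\bar z}^{\,n})$ we have $[E]=[\bar\Gamma]^n$. Hence, after specialization at such a point,
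\begin{equation}\label{split}
\Gamma^n=U^n\,[E].
\end{equation}

\emph{Step 3: $U$ acts as a multiplier.} For a framed bundle $L$ over $\mathcal R$, let $M_k(L)$ be the inverse limit of the modules $H^0(\mathcal C,L(k\infty))$ over the rings $\mathcal R/\varpi^l$. Its elements have expansions in $s^{-k}\mathcal R[[s]]$. If $k+\deg L\ge2m-1$, the first cohomology vanishes. Then $M_k(L)$ is projective of rank $k+\deg L+1-m$, and it commutes with reduction and specialization.

The image of $U$ in $\mathcal G_1$ is trivial. So modulo $\varpi$, $U$ has a nowhere vanishing section with expansion $1+O(s)$. Lift it to $\alpha\in M_{2m-1}(U)$. Then
$$\alpha\in1+s\mathcal R[[s]]+\varpi s^{1-2m}\mathcal R[[s]],\qquad\text{so}\qquad\alpha\equiv1\pmod\pi\ \text{ in }\mathcal R\langle\hat s,\hat s^{-1}\rangle.$$

After any specialization, $\alpha$ has $2m-1$ zeros as a section of $U((2m-1)\infty)$. By Weierstrass preparation they all satisfy $|s|\le|\varpi|^{1/(2m-1)}<|\pi|$. Those different from $\infty$ have coordinates $\zeta_i$ with $|\zeta_i|>|\pi|^{-2}$. So the polynomial $\Pi=\prod_i(1-\zeta/\zeta_i)$, taken with multiplicities, is invertible in $\overline{\mathcal O}$. For every framed bundle $L$ we have $\alpha M(L)\subset M(UL)\subset\Pi^{-1}\alpha M(L)$, and therefore
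\begin{equation}\label{multiplier}
\overline{M(UL)}=\alpha\,\overline{M(L)}.
\end{equation}

For large $c$ we have $\alpha^{2^c}\equiv1\pmod4$. With $\alpha^\nu$ defined by the binomial series, put
$$\alpha_\omega=\alpha^\nu\exp\left(\omega\log\alpha^{2^c}\right)\in\mathcal R\langle\omega\rangle\langle\hat s,\hat s^{-1}\rangle.$$
This series is congruent to $1$ modulo $\pi$, and at $\omega=\omega_0$ it equals $\alpha^n$.

\emph{Step 4: reduction to a finite determinant.} Take $L=[E]L_\varepsilon$, which has degree $-m-\varepsilon$, and put $k_0=3m+\varepsilon-1$. The module $M_{k_0}(L)$ is projective of rank $m$. Modulo $\varpi$ it comes from a vector bundle on $V$, so it is free once $V$ has been shrunk.

Let $y_\varepsilon,\dots,y_{\varepsilon+m-1}$ be a basis of $M_{k_0}(L)$, multiplied by $\pi^{k_0}$. For $k\ge\varepsilon+m$, the vanishing of cohomology provides an element of $M_{2m+k}(L)$ with expansion $s^{-2m-k}(1+O(s))$. Let $y_k$ be this element multiplied by $\pi^{2m+k}$. Then $y_k\equiv b_k\pmod\pi$ for $k\ge\varepsilon+m$.

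The $b_i$ are defined over $\mathcal R$, and they form a topological basis of $\mathcal R\langle\omega\rangle\langle\hat s,\hat s^{-1}\rangle$. Expand
$$\alpha_\omega\,y_k=\sum_{i\in\mathbb Z}\Phi_{ik}\,b_i,\qquad\Phi_{ik}\in\mathcal A\langle\xi,\omega\rangle.$$
Split the matrix $\Phi=(\Phi_{ik})_{i,k\ge\varepsilon}$ into blocks $\Phi^{11},\Phi^{12},\Phi^{21},\Phi^{22}$ after its first $m$ rows and columns. It acts on sequences tending to zero. The block $\Phi^{22}$ is congruent to the identity modulo $\pi$, so a Neumann series inverts it. We define the $m\times m$ determinant
$$\Theta_\varepsilon=\det\left(\Phi^{11}-\Phi^{12}(\Phi^{22})^{-1}\Phi^{21}\right)\in\mathcal A\langle\xi,\omega\rangle.$$

Now specialize at $(\mathbf v,\xi_0,\omega_0)$ as in Lemma 3. The $y_k$ become a basis of $M(L)$. Those with $k\ge\varepsilon+m$ are orthonormal. Every nonzero element of their closed span contains a power of $s$ below $s^{-k_0}$, so this span meets the span of the first $m$ elements only in zero. Thus every element of $\overline{M(L)}$ is uniquely a sum $\sum_k e_ky_k$ with $e_k\to0$.

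The kernel of $\Phi$ is therefore isomorphic to $\alpha^n\overline{M(L)}\cap\Lambda_\varepsilon$. By (\ref{split}) and (\ref{multiplier}), this space equals $\overline{M(\Gamma^nL_\varepsilon)}\cap\Lambda_\varepsilon$. On the other hand, $\Phi$ has a nonzero kernel exactly when $\Theta_\varepsilon(\mathbf v;\xi_0,\omega_0)=0$. Together with (\ref{criterion}), this proves Lemma 3.

\end{document}
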